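\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem*{theorema}{Main Theorem}
\newtheorem*{PL}{Partition Lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hnu}{\widehat{\nu}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[Large deviations for interval maps]{A short proof of the large deviation principle for interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chung, Rivera-Letelier and Takahasi proved the full level-2 Large Deviation Principle for topologically exact interval maps with H{\"o}lder continuous derivative and non-flat critical points.
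We give a short proof that uses only calculus and compactness, and that works for~$C^1$ maps.
We cut the interval into as many pieces as possible that the $n$-th iterate maps onto the whole interval, and show that Lebesgue measure is almost supermultiplicative along these pieces.
The same partition yields the formula for the rate function, and extends the theorem to all topologically exact~$C^\infty$ maps, whatever their critical set.
\end{abstract}

\maketitle

\section{Introduction}
The statistics of a finite orbit of a dynamical system are recorded by its \emph{empirical mean}, the uniform distribution on the orbit.
The \emph{Large Deviation Principle} (\emph{LDP}) gives the exponential rate of decay, as the orbit gets longer, of the Lebesgue measure of the initial conditions whose empirical mean lies in a prescribed set.
We refer to~\cite{DemZei98} for the general theory.

For uniformly hyperbolic systems the LDP goes back to Takahashi~\cite{Tak84}, Orey \& Pelikan~\cite{OrePel89}, Kifer~\cite{Kif90} and Young~\cite{You90}.
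Chung \& Takahasi~\cite{ChuTak12,ChuTak14} obtained it for a positive measure set of quadratic maps.
Chung, Rivera-Letelier \& Takahasi~\cite{CRT19} then discovered that in dimension one no hyperbolicity is needed: topological exactness, a H{\"o}lder continuous derivative and non-flat critical points suffice.
Their theorem covers even the quadratic maps without physical measure of Hofbauer \& Keller~\cite{HofKel90}.

Both halves of the proof in~\cite{CRT19} rest on horseshoes with diffeomorphic branches, and most of the work goes into steering these branches away from the critical points.
In this paper we show that the critical points need not be avoided.
To bound the measure of a preimage from below, it is enough that the map be onto and that its derivative be bounded from \emph{above}.
Injectivity and lower bounds on the derivative play no role.
Combined with a classical subadditivity argument, this observation gives an elementary proof of the LDP.

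\subsection{Statement of results}
Let $X=[0,1]$, and write~$|A|$ for the Lebesgue measure of a Borel set $A\subset X$.
Let $f\colon X\to X$ be of class~$C^1$, and put $\Crit(f)=\{c\in X\colon Df(c)=0\}$.
As in~\cite{CRT19}, we call $c\in\Crit(f)$ \emph{non-flat} if $|\psi\circ f|=|\phi|^{\ell_c}$ near~$c$, for some $\ell_c>1$ and some~$C^1$ diffeomorphisms $\phi,\psi$ of~$\R$ with $\phi(c)=\psi(f(c))=0$.
We call~$f$ \emph{topologically exact} if each nonempty open subset of~$X$ is mapped onto~$X$ by some iterate of~$f$.

The Borel probability measures on~$X$ form a compact space~$\cM$ in the weak* topology.
The empirical means of $x\in X$ are the measures $\delta_x^n=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}$, $n\ge1$.

\begin{theorema}
Let $f\colon X\to X$ be a topologically exact~$C^1$ map all of whose critical points are non-flat.
Then there is a lower semi-continuous function $I\colon\cM\to[0,\infty]$ satisfying

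-(lower bound) if $\cG\subset\cM$ is open, then
$$\liminf_{n\to\infty}\frac1n\log\left|\{x\in X\colon\delta_x^n\in\cG\}\right|\ge-\inf_{\cG}I;$$

-(upper bound) if $\cK\subset\cM$ is closed, then
$$\limsup_{n\to\infty}\frac1n\log\left|\{x\in X\colon\delta_x^n\in\cK\}\right|\le-\inf_{\cK}I.$$
\end{theorema}

This is the Main Theorem of~\cite{CRT19}, without the assumption that~$Df$ is H{\"o}lder continuous.
Its proof is contained in Sects.~\ref{s:partition} and~\ref{s:bounds}.

We also recover the description of the \emph{rate function}~$I$ given in~\cite[Sect.~1.2]{CRT19}.
Let~$\cM(f)$ be the set of $f$-invariant elements of~$\cM$.
For $\nu\in\cM(f)$, let~$h(\nu)$ be its entropy, $\lambda(\nu)=\int\log|Df|\,d\nu$ its Lyapunov exponent, and $F(\nu)=h(\nu)-\lambda(\nu)$ its \emph{free energy}.
Put $F=-\infty$ outside~$\cM(f)$.

\begin{theorem}\label{t:rate}
For~$f$ as in the Main Theorem and every $\mu\in\cM$,
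$$I(\mu)=-\inf_{\cG\ni\mu}\sup_{\cG}F,$$
where~$\cG$ runs over the open neighborhoods of~$\mu$ in~$\cM$.
\end{theorem}

Since~$F$ is affine on~$\cM(f)$, it follows that~$I$ is convex.

\subsection{Further results and comments}
The proof in~\cite{CRT19} is the only earlier one we know of in this generality, and its tools remain in use, for example in Arima's recent work on Birkhoff spectra~\cite{Ari26}.
Its lower bound relies on the ergodic decomposition, Katok--Pesin theory and Sigmund's theorem on periodic measures.
Its upper bound relies on the variational principle and on the ``Uniform Scale Lemma'', which in turn requires cross-ratio estimates, the Koebe Principle, nearly dense hyperbolic sets, and a Hausdorff dimension argument producing ``safe points''.
None of these is used here, either for the Main Theorem or for Theorem~\ref{t:rate}.

We do keep two elementary ideas from~\cite{CRT19}, and prove them in the form we need.
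One is that topological exactness forces an interval to stay small until shortly before it covers~$X$; compare Lemma~\ref{l:small} with~\cite[Lemma~3.3]{CRT19}.
The other is that passages near critical points are rare and that each costs a bounded factor; compare Sects.~\ref{ss:one step} and~\ref{ss:proof of PL} with the first assertions of~\cite[Proposition~3.1 and Lemma~3.2]{CRT19}.
What is new is the partition to which we apply them, and the observation that nothing more is needed.

The passage from supermultiplicativity to an LDP is the method of Ruelle~\cite{Rue65} and Lanford~\cite{Lan73}, see also~\cite{BahZab79} and~\cite[Sect.~4.1.2]{DemZei98}.
Our inequality~\eqref{eq:decoupling} is an analogue for Lebesgue measure of the lower decoupling conditions used on shift spaces by Pfister~\cite{Pfi02} and by Cuneo, Jak{\v s}i{\'c}, Pillet \& Shirikyan~\cite{CJPS19}.

Non-flatness enters the proof through a single estimate.
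In the Appendix we prove this estimate for~$C^\infty$ maps with an arbitrary critical set, so \emph{the Main Theorem and Theorem~\ref{t:rate} hold for every topologically exact~$C^\infty$ map of~$X$}.
For flat critical points, the LDP was obtained by Chung \& Takahasi~\cite{ChuTak22} for a class of $S$-unimodal maps, not necessarily~$C^\infty$, whose critical point is non-recurrent and of polynomial or logarithmic order.
Topological exactness cannot simply be dropped: Takahasi \& Tsujii~\cite{TakTsu19} proved the LDP for all $S$-unimodal maps with a non-flat critical point, but found a bimodal map for which it fails.

\subsection{Outline of the paper}
In Sect.~\ref{s:partition} we cut~$X$ into as many intervals~$W$ as possible with $f^n(W)=X$.
We show that~$\delta_x^n$ is almost constant on each~$W$, and that~$|Df^n|$ exceeds~$1/|W|$ on~$W$ by at most a sub-exponential factor.
We call this the ``Partition Lemma.''

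In Sect.~\ref{s:bounds} we deduce that the set of points visiting $W_0,\ldots,W_{k-1}$ in turn under~$f^n$ has measure at least $|W_0|\cdots|W_{k-1}|$, up to a small exponential error (Proposition~\ref{p:key}).
So a behavior observed at one large time can be repeated at almost the same exponential cost, and the Main Theorem follows.

Sect.~\ref{s:rate}, where we prove Theorem~\ref{t:rate}, and the Appendix are not needed for the Main Theorem.

\subsection{Notation}
Intervals are compact and non-degenerate.
For $Z\subset X$ and $r>0$, let~$B(Z,r)$ be the set of points of~$X$ at distance at most~$r$ from~$Z$, and write $B(c,r)=B(\{c\},r)$.
Put $L=\sup_X|Df|$.
A topologically exact map is onto, so $L\ge1$, and it maps intervals to intervals.

We metrize the weak* topology of~$\cM$ by
$$d(\mu,\nu)=\sup\left\{\int\varphi\,d\mu-\int\varphi\,d\nu\colon\ \varphi\colon X\to\R\text{ is $1$-Lipschitz}\right\}.$$
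Then $d\le1$ and $d(\delta_x,\delta_y)=|x-y|$.
Moreover~$d$ is \emph{convex}: the distance between two averages of measures, taken with the same weights, is at most the average of the distances.
Finally, put
$$A_n(\mu,r)=\{x\in X\colon d(\delta_x^n,\mu)<r\}.$$

\section{The Partition Lemma}\label{s:partition}
Let~$f$ be a topologically exact~$C^1$ map, and let $n\ge1$.
Consider the ways of cutting~$X$ into intervals with disjoint interiors, each of which is mapped onto~$X$ by~$f^n$.
The trivial partition~$\{X\}$ is one of them, and none has more than~$L^n$ elements.
Fix one with the largest number of elements, and call it~$\cP_n$.
We stress that~$f^n$ may have many critical points in an element of~$\cP_n$.

\begin{PL}
Let~$f$ be as in the Main Theorem.
For every $\eps>0$ there is~$n_0(\eps)$ such that for all $n\ge n_0(\eps)$ and $W\in\cP_n$:
\begin{itemize}
\item[(a)] $d(\delta_x^n,\delta_y^n)\le\eps$ for all $x,y\in W$;
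\item[(b)] $|W|\sup_W|Df^n|\le e^{\eps n}$.
\end{itemize}
\end{PL}

The proof is given in Sect.~\ref{ss:proof of PL}, after two lemmas.

\subsection{Sizes of the iterates}
\begin{lemma}\label{l:small}
Let~$f$ be a topologically exact~$C^1$ map.
For every $\gamma>0$ there is an integer $N(\gamma)\ge1$ such that $|f^j(W)|<\gamma$ whenever $W\in\cP_n$ and $0\le j\le n-N(\gamma)$.
\end{lemma}

\begin{proof}
Cut~$X$ into finitely many intervals of length at most~$\gamma/4$, and choose~$N(\gamma)$ so that~$f^{N(\gamma)}$ maps each of them onto~$X$.
Every subinterval of~$X$ of length at least~$\gamma/2$ contains one of them, and is therefore mapped onto~$X$ by~$f^m$ for all $m\ge N(\gamma)$.

Suppose that $|f^j(W)|\ge\gamma$ and $j\le n-N(\gamma)$.
Take two points of~$W$ that~$f^j$ sends to the two endpoints of~$f^j(W)$, and cut~$W$ at a point between them that is sent to the midpoint.
The image under~$f^j$ of each piece has length at least~$\gamma/2$, so~$f^n$ maps both pieces onto~$X$.
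This contradicts the maximality of~$\cP_n$.
\end{proof}

\subsection{One step near a critical point}\label{ss:one step}
For an interval $J\subset X$ put
$$\kappa(J)=\frac{|J|}{|f(J)|}\sup_J|Df|.$$

\begin{lemma}\label{l:one step}
Let~$f$ be as in the Main Theorem.
Then~$\Crit(f)$ is finite, and there are $\rho>0$ and $K\ge1$ such that $\kappa(J)\le K$ for every $c\in\Crit(f)$ and every interval $J\subset B(c,\rho)$.
\end{lemma}

\begin{proof}
Differentiating $|\psi\circ f|=|\phi|^{\ell_c}$ at $x\neq c$ shows that $|Df(x)|/|x-c|^{\ell_c-1}$ has a finite positive limit as $x\to c$.
So the compact set~$\Crit(f)$ is discrete, hence finite, and there are $\rho>0$ and $C\ge1$ such that for all $c\in\Crit(f)$ and $x\in B(c,\rho)$,
$$C^{-1}|x-c|^{\ell_c-1}\le|Df(x)|\le C|x-c|^{\ell_c-1}.$$
Given $J\subset B(c,\rho)$, let~$b$ be an endpoint of~$J$ farthest from~$c$, and put $r=|b-c|$.
Then $\sup_J|Df|\le Cr^{\ell_c-1}$.
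Since $|J|\le2r$, the quarter of~$J$ adjacent to~$b$ is at distance at least~$r/2$ from~$c$.
The mean value theorem on this quarter gives $|f(J)|\ge C^{-1}(r/2)^{\ell_c-1}|J|/4$.
Hence $\kappa(J)\le2^{\ell_c+1}C^2$.
\end{proof}

\subsection{Proof of the Partition Lemma}\label{ss:proof of PL}
By Lemma~\ref{l:small}, for $x,y\in W$ we have
$$d(\delta_x^n,\delta_y^n)\le\frac1n\sum_{j=0}^{n-1}|f^j(W)|\le\frac\eps2+\frac{N(\eps/2)}n,$$
which gives~(a) for large~$n$.

To prove~(b), put $s=\#\Crit(f)$ and fix an integer $p\ge1$ with $K^{s/p}\le e^{\eps/3}$.
No critical point is periodic, since it would be attracting, contrary to topological exactness.
So there is $\eta\in(0,\rho/2)$ such that for each $c\in\Crit(f)$ the set $U_c=B(c,2\eta)$ is disjoint from $f(U_c),\ldots,f^p(U_c)$.
Choose $\gamma\in(0,\eta)$ so that $\log|Df|$ varies by at most~$\eps/3$ on each interval of length less than~$\gamma$ that is disjoint from $B(\Crit(f),\eta)$.
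By the mean value theorem, such an interval~$J$ has $\kappa(J)\le e^{\eps/3}$.
Every other interval~$J$ of length less than~$\gamma$ lies in some~$U_c$, and has $\kappa(J)\le K$.

Let $N=N(\gamma)$, $n>N$ and $W\in\cP_n$.
The intervals~$f^j(W)$ with $0\le j<n-N$ have length less than~$\gamma$, and for each~$c$ the inclusion $f^j(W)\subset U_c$ holds for at most $n/p+1$ of these~$j$.
The lengths in the following product telescope, so the chain rule gives
$$\frac{|W|}{|f^{n-N}(W)|}\sup_W|Df^{n-N}|\le\prod_{j=0}^{n-N-1}\kappa(f^j(W))\le K^{s(n/p+1)}e^{\eps n/3}\le K^se^{2\eps n/3}.$$
As $|f^{n-N}(W)|\le1$, we get $|W|\sup_W|Df^n|\le L^NK^se^{2\eps n/3}$, which gives~(b) for large~$n$.
\qed

\section{The large deviations bounds}\label{s:bounds}
In this section we prove the Main Theorem.
Here and in Sect.~\ref{s:rate} we only use that~$f$ is a topologically exact~$C^1$ map satisfying the conclusion of the Partition Lemma.

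\subsection{Concatenation}
For a word $w=(W_0,\ldots,W_{k-1})$ in the alphabet~$\cP_n$, put
$$[w]=\{x\in X\colon f^{in}(x)\in\interior W_i\text{ for }0\le i<k\}.$$
Distinct words of the same length give disjoint sets.

\begin{prop}[Key Estimate]\label{p:key}
Let $\eps>0$, $m\ge n\ge n_0(\eps)$ and $k=\lfloor m/n\rfloor$.
Then for every word $w=(W_0,\ldots,W_{k-1})$ in the alphabet~$\cP_n$,
$$|[w]|\ge e^{-\eps kn}\prod_{i=0}^{k-1}|W_i|.$$
Moreover, for every $x\in[w]$ and every choice of points $y_i\in W_i$,
$$d\left(\delta_x^m,\frac1k\sum_{i=0}^{k-1}\delta_{y_i}^n\right)\le\eps+\frac1k.$$
\end{prop}

\begin{proof}
Let $W\in\cP_n$ and let $E\subset X$ be a Borel set.
Since $f^n(W)=X$, the map~$f^n$ sends $W\cap f^{-n}(E)$ onto~$E$.
By part~(b) of the Partition Lemma, it is Lipschitz on~$W$ with constant~$e^{\eps n}/|W|$.
Therefore
\begin{equation}\label{eq:decoupling}
|W\cap f^{-n}(E)|\ge e^{-\eps n}|W|\,|E|,
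\end{equation}
and the first assertion follows by induction on~$k$.
For the second, note that~$\delta_x^m$ is within $(m-kn)/m\le1/k$ of $\delta_x^{kn}=\frac1k\sum_{i=0}^{k-1}\delta^n_{f^{in}(x)}$, and apply part~(a) to each term.
\end{proof}

\subsection{Proof of the Main Theorem}
Define $I\colon\cM\to[0,\infty]$ by
\begin{equation}\label{eq:I}
I(\mu)=-\inf_{r>0}\,\limsup_{n\to\infty}\frac1n\log|A_n(\mu,r)|.
\end{equation}

\medskip\noindent\emph{Semi-continuity and upper bound.}
If $t\in\R$ and $I(\mu)>t$, then there is $r>0$ such that
\begin{equation}\label{eq:ball}
\limsup_{n\to\infty}\frac1n\log|A_n(\mu,r)|<-t.
\end{equation}
The open ball of center~$\mu$ and radius~$r$ contains a ball around each of its points, so $I>t$ on it.
Thus~$I$ is lower semi-continuous.
If~$\cK$ is closed and $t<\inf_{\cK}I$, then by compactness~$\cK$ is covered by finitely many balls satisfying~\eqref{eq:ball}.
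Hence $\limsup_n\frac1n\log|\{x\colon\delta_x^n\in\cK\}|\le-t$, and the upper bound follows.

\medskip\noindent\emph{Lower bound.}
Let~$\cG$ be open, let $\mu\in\cG$, and let $\eps>0$ be so small that~$\cG$ contains the ball of center~$\mu$ and radius~$3\eps$.
Fix $n\ge n_0(\eps)$, and let~$\cQ$ be the set of elements of~$\cP_n$ that meet~$A_n(\mu,\eps)$.
Let~$m$ be so large that $k=\lfloor m/n\rfloor\ge1/\eps$.
Taking the points~$y_i$ of Proposition~\ref{p:key} in~$A_n(\mu,\eps)$ and using the convexity of~$d$, we see that $[w]\subset A_m(\mu,3\eps)$ for every $w\in\cQ^k$.
Summing over these words,
$$|A_m(\mu,3\eps)|\ge\Biggl(e^{-\eps n}\sum_{W\in\cQ}|W|\Biggr)^k\ge\left(e^{-\eps n}|A_n(\mu,\eps)|\right)^k.$$
Letting $m\to\infty$ with~$n$ fixed, we obtain
$$\liminf_{m\to\infty}\frac1m\log\left|\{x\in X\colon\delta_x^m\in\cG\}\right|\ge\frac1n\log|A_n(\mu,\eps)|-\eps.$$
This holds for every $n\ge n_0(\eps)$, so by~\eqref{eq:I} the left-hand side is at least $-I(\mu)-\eps$.
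It remains to let $\eps\to0$ and to take the supremum over $\mu\in\cG$.
\qed

\section{The rate function}\label{s:rate}
In this section we prove Theorem~\ref{t:rate}.
In Sect.~\ref{ss:from measures} we use an invariant measure to choose words at random, and in Sect.~\ref{ss:to measures} we use random words to produce an invariant measure.
The two estimates are combined in Sect.~\ref{ss:end}.

We only need the basic properties of entropy, see~\cite[Chapters~4 and~8]{Wal82}.
Among them is that $h(\mu,\xi)\to h(\mu)$ as the diameter of the finite Borel partition~$\xi$ tends to zero, where~$h(\mu,\xi)$ is the entropy of~$f$ with respect to~$\mu$ and~$\xi$.
When a partition of~$X$ into intervals is regarded as a measurable partition, each cut point is assigned to the interval on its right.

\subsection{From invariant measures to orbits}\label{ss:from measures}
\begin{prop}\label{p:F below}
For every $\mu\in\cM(f)$ we have $F(\mu)\le-I(\mu)$.
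\end{prop}

We first show that the partitions~$\cP_n$ capture all the entropy.

\begin{lemma}\label{l:entropy}
For every $\mu\in\cM(f)$ we have $h(\mu)\le\liminf_{n\to\infty}\frac1nH_\mu(\cP_n)\le\log L$.
\end{lemma}

\begin{proof}
The second inequality holds because $\#\cP_n\le L^n$.
Let~$\xi$ be the partition obtained by cutting~$X$ at a nonempty finite set $Z\subset(0,1)$ with $\mu(Z)=0$.
Let $\gamma>0$ and $0\le j\le n-N(\gamma)$.
By Lemma~\ref{l:small}, for each $W\in\cP_n$ the interval~$f^j(W)$ lies in a single element of~$\xi$ or in~$B(Z,\gamma)$.
As~$\mu$ is invariant, $H_\mu(f^{-j}\xi\mid\cP_n)\le\mu(B(Z,\gamma))\log\#\xi$.
Bounding this conditional entropy by $\log\#\xi$ for the remaining $j<n$, we get
$$H_\mu\Biggl(\bigvee_{j=0}^{n-1}f^{-j}\xi\Biggr)\le H_\mu(\cP_n)+\bigl(n\mu(B(Z,\gamma))+N(\gamma)\bigr)\log\#\xi.$$
Dividing by~$n$, and letting $n\to\infty$ and then $\gamma\to0$, gives $h(\mu,\xi)\le\liminf_n\frac1nH_\mu(\cP_n)$.
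The lemma follows because~$\xi$ can be taken of arbitrarily small diameter.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:F below}]
Let $\varphi\colon X\to\R$ be continuous with $\varphi\ge\log|Df|$, put $t=h(\mu)-\int\varphi\,d\mu$, and let $\eps>0$.
By Lemmas~\ref{l:small} and~\ref{l:entropy} and the uniform continuity of~$\varphi$, we can fix $n\ge n_0(\eps)$ such that $H_\mu(\cP_n)\ge n(h(\mu)-\eps)$, and such that $S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ f^j$ varies by at most~$\eps n$ on each $W\in\cP_n$.
For $x\in W$ we then have
$$1=|f^n(W)|\le|W|\sup_W|Df^n|\le|W|e^{S_n\varphi(x)+\eps n}.$$
Let~$(p_W)$ be the probability vector that~$\mu$ induces on~$\cP_n$.
Taking logarithms and integrating gives $\sum_Wp_W\log|W|\ge-n(\int\varphi\,d\mu+\eps)$, and so
$$\sum_{W\colon p_W>0}p_W\log\frac{|W|}{p_W}\ge n(t-2\eps).$$
Choose a point~$y_W$ in each~$W$.
Since $\mu=\int\delta_x^n\,d\mu(x)$, part~(a) of the Partition Lemma gives $d\bigl(\sum_Wp_W\delta_{y_W}^n,\mu\bigr)\le\eps$.

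Now draw $W_0,\ldots,W_{k-1}$ independently with law~$(p_W)$.
By the weak law of large numbers, for large~$k$ the inequalities
$$d\left(\frac1k\sum_{i=0}^{k-1}\delta^n_{y_{W_i}},\mu\right)<2\eps
\quad\text{and}\quad
\prod_{i=0}^{k-1}|W_i|\ge e^{kn(t-3\eps)}\prod_{i=0}^{k-1}p_{W_i}$$
hold together with probability at least~$1/2$.
Apply Proposition~\ref{p:key} to the words satisfying them, and sum.
For large~$m$ and $k=\lfloor m/n\rfloor$ we obtain
$$|A_m(\mu,4\eps)|\ge\tfrac12e^{kn(t-4\eps)}.$$
Letting $m\to\infty$ and then $\eps\to0$ gives $t\le-I(\mu)$.
Finally, take $\varphi=\max\{\log|Df|,-M\}$ and let $M\to\infty$.
\end{proof}

Since $I\ge0$, this shows in particular that $\lambda(\mu)\ge h(\mu)\ge0$, so~$F$ is finite on~$\cM(f)$.

\subsection{From orbits to invariant measures}\label{ss:to measures}
The next proposition takes the place of the horseshoe estimates in~\cite[Sect.~4]{CRT19}.
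Our branches need not be injective, since folding can only add entropy.

\begin{prop}\label{p:F above}
Let $\mu\in\cM$, $\eps>0$ and $n\ge n_0(\eps)$.
If $|A_n(\mu,\eps)|>0$, then there is $\nu\in\cM(f)$ such that $d(\nu,\mu)\le2\eps$ and
$$|A_n(\mu,\eps)|\le2e^{n(F(\nu)+\eps)}.$$
\end{prop}

\begin{proof}
List from left to right the elements of~$\cP_n$ that meet~$A_n(\mu,\eps)$.
Keeping either the odd or the even ones, we obtain a family~$\cQ$ of pairwise disjoint intervals of total length $T\ge|A_n(\mu,\eps)|/2$.
Let~$\Lambda$ be the compact set of points whose orbit under~$f^n$ stays in the union of these intervals.
The itinerary map $\pi\colon\Lambda\to\cQ^{\N}$ is continuous and carries~$f^n$ to the shift.
It is onto, by compactness and because $f^n(W)=X$ for each $W\in\cQ$.

Let~$\beta$ be the Bernoulli measure on~$\cQ^{\N}$ with weights $p_W=|W|/T$.
Finitely supported probability measures lift through~$\pi$, so by weak* compactness~$\beta$ does too.
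Average a lift along the iterates of~$f^n$ and pass to a limit point.
This gives an $f^n$-invariant probability measure~$\hnu$ on~$\Lambda$ with $\pi_*\hnu=\beta$.
Put
$$\nu=\frac1n\sum_{j=0}^{n-1}f^j_*\hnu=\int\delta_x^n\,d\hnu(x)\in\cM(f).$$
By part~(a) of the Partition Lemma, $d(\nu,\mu)\le2\eps$.

The systems $(f^n,f_*^j\hnu)$ are factors of one another, so they have the same entropy.
As entropy is affine, this common value is~$nh(\nu)$.
They have the Bernoulli shift as a factor, so
$$nh(\nu)\ge-\sum_{W\in\cQ}p_W\log p_W.$$
On the other hand, part~(b) of the Partition Lemma gives
$$n\lambda(\nu)=\int\log|Df^n|\,d\hnu\le\eps n-\sum_{W\in\cQ}p_W\log|W|.$$
Subtracting, we obtain $nF(\nu)\ge\log T-\eps n$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{t:rate}}\label{ss:end}
By Proposition~\ref{p:F below}, $F\le-I$ on~$\cM$.
As~$-I$ is upper semi-continuous, $\inf_{\cG\ni\mu}\sup_{\cG}F\le-I(\mu)$.
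Conversely, let~$\cG$ be an open neighborhood of~$\mu$.
For every small $\eps>0$, \eqref{eq:I} and Proposition~\ref{p:F above} give
$$-I(\mu)\le\limsup_{n\to\infty}\frac1n\log|A_n(\mu,\eps)|\le\sup_{\cG}F+\eps.$$
Letting $\eps\to0$ completes the proof.
\qed

\appendix
\section{Smooth maps with arbitrary critical sets}
For~$C^\infty$ maps, Lemma~\ref{l:one step} can be replaced by Taylor's formula.
The resulting constant is made harmless by passing to a high iterate, a device taken from Yomdin's work on volume growth~\cite{Yom87}.

\begin{theorem}\label{t:smooth}
The conclusions of the Main Theorem and of Theorem~\ref{t:rate} hold for every topologically exact~$C^\infty$ map $f\colon X\to X$.
\end{theorem}

\begin{proof}
Non-flatness was used only for part~(b) of the Partition Lemma, so it suffices to prove that part.

For each integer $r\ge2$ there is $C_r\ge1$ such that every~$C^r$ function~$g$ on an interval~$V$ satisfies the Landau--Kolmogorov type inequality
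\begin{equation}\label{eq:LK}
\sup_V|Dg|\le C_r\left(\frac{|g(V)|}{|V|}+|V|^{r-1}\sup_V|D^rg|\right).
\end{equation}
Indeed, we may assume $V=[0,1]$ and $g(0)=0$.
Let~$P$ be the Taylor polynomial of~$g$ at~$0$ of order $r-1$.
Then $|g-P|$ and $|Dg-DP|$ are at most $\sup_V|D^rg|$.
Moreover, $\sup_V|DP|$ is at most a constant depending on~$r$ times $\sup_V|P|$, because polynomials of degree less than~$r$ form a finite-dimensional space.
This gives~\eqref{eq:LK}.

Given $\eps>0$, choose $r\ge2$ with $L^{1/r}\le e^{\eps/3}$, and then an integer $m\ge1$ with $(2C_r)^{1/m}\le e^{\eps/3}$.
Put $g=f^m$, and choose $\gamma>0$ with $\gamma^{r-1}\sup_X|D^rg|\le1$.
For an interval $J\subset X$ with $|J|<\gamma$, put $a=|g(J)|/|J|$ and $\theta=(a/L^m)^{1/r}$.
Then $0<\theta\le1$ and $\theta^r\le a$.
Applying~\eqref{eq:LK} to the subintervals of~$J$ of length~$\theta|J|$, we get
$$\sup_J|Dg|\le C_r\left(\frac a\theta+\theta^{r-1}\right)\le\frac{2C_ra}\theta\le e^{2\eps m/3}\left(\frac{|g(J)|}{|J|}\right)^{1-1/r}.$$

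Let $N=N(\gamma)$, $n\ge N+m$, $k=\lfloor(n-N)/m\rfloor$ and $W\in\cP_n$.
By Lemma~\ref{l:small}, the last estimate applies to $J=g^i(W)$ for $0\le i<k$.
Taking the product,
$$\sup_W|Dg^k|\le e^{2\eps n/3}\left(\frac{|g^k(W)|}{|W|}\right)^{1-1/r}\le\frac{e^{2\eps n/3}}{|W|}.$$
Hence $|W|\sup_W|Df^n|\le L^{N+m}e^{2\eps n/3}$, which is at most~$e^{\eps n}$ for large~$n$.
\end{proof}

\end{document}
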